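\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}
\title{On quasiconvex quadratic forms with an extremal acoustic determinant: A short proof of the Harutyunyan--Hovsepyan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan and Hovsepyan considered $3\times3$ quasiconvex quadratic forms whose acoustic tensor has an extremal polynomial as its determinant. They proved that such a form is an extreme ray of the quasiconvex cone when the determinant is not a perfect square, and is an extreme ray or polyconvex when it is. We give a short, self-contained proof of this theorem. If the form is not an extreme ray, the least and greatest eigenvalues of a matrix pencil split it into two quasiconvex forms with zero determinant. Each of these is shown to be polyconvex by a single polynomial division, and the Cauchy--Binet formula finishes the proof. The argument uses no earlier result on extremal forms or on zeros of biquadratic forms, and it applies to $3\times n$ forms for every $n$.
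\end{abstract}

\noindent\textbf{Keywords:} Quasiconvex quadratic forms, nonnegative biquadratic forms, extreme rays, polyconvexity, sums of squares.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 12D15, 15A63, 49J45, 74B05.

\section{Introduction}

The theorem treated here can be read in the calculus of variations or in real algebraic geometry. We state it in the first language and prove it in the second, so we begin with the dictionary.

\medskip
\noindent\textbf{Quasiconvex forms and biquadratic forms.}
Quasiconvexity is the condition, due to Morrey \cite{Morrey}, that governs the weak lower semicontinuity of integral functionals. A quadratic form $f\colon\R^{N\times n}\to\R$ is quasiconvex exactly when the biquadratic form
\begin{equation}\label{eq:F}
F(x,y)=f(x\otimes y)=x^TT(y)x,\qquad x\in\R^N,\ y\in\R^n,
\end{equation}
is nonnegative \cite{Dacorogna}. The symmetric matrix $T(y)=(t_{ij}(y))$, whose entries are quadratic forms in $y$, is the \emph{acoustic tensor} of $f$. We write $\mathcal C_{N,n}$ for the cone of quasiconvex quadratic forms, and $\mathcal C_3=\mathcal C_{3,3}$.

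Comparing coefficients shows that $F\equiv0$ if and only if $f$ is a linear combination of $2\times2$ minors, that is, a null Lagrangian. As usual, forms that differ by a null Lagrangian are identified. A function is \emph{polyconvex} \cite{Ball} if it is a convex function of the minors of its argument. If $F$ is a sum of squares of bilinear forms, then $f$ is a convex form plus a null Lagrangian, and so it is polyconvex. Terpstra \cite{Terpstra} proved that every nonnegative $F$ is such a sum when $N=2$; see also \cite{Calderon}. This fails for $N=n=3$, as the explicit example of Choi \cite{Choi} shows.

\begin{definition}\label{def:ext}
\begin{itemize}
\item[(i)] A form $f\in\mathcal C_{N,n}$ with $F\not\equiv0$ is an extreme ray if every biquadratic form $F_1$ with $0\le F_1\le F$ is a constant multiple of $F$.
\item[(ii)] A nonzero nonnegative homogeneous polynomial $D$ is extremal if every homogeneous polynomial $P$ of the same degree with $0\le P\le D$ is a constant multiple of $D$.
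\end{itemize}
\end{definition}

\noindent\textbf{Earlier work.}
Harutyunyan and Milton \cite{HM} showed that $f\in\mathcal C_3$ is a \emph{weak extremal} if $\det T(y)$ is extremal and not a perfect square. This means that no convex form, apart from multiples of $f$, can be subtracted from $f$ without losing quasiconvexity. Harutyunyan \cite{H} strengthened the conclusion to being an extreme ray under orthotropic symmetry. Harutyunyan and Hovsepyan \cite{HH} then obtained the general results, which are the case $n=3$ of Theorems~\ref{th:main} and~\ref{th:zero} below. Their proof uses the theorems of \cite{HM}, inequalities for mixed minors from \cite{H}, theorems of Marcellini and Terpstra, and two nested case analyses.

Other routes pass through a theorem of Quarez \cite{Quarez}: a nonnegative $3\times3$ biquadratic form with infinitely many real projective zeros is a sum of squares. Harutyunyan and Amirkhanyan \cite[Theorem~2.4]{HA} deduce from it that $f\in\mathcal C_3$ is polyconvex whenever $\det T$ is a perfect square, zero included. This sharpens part~2 of Theorem~\ref{th:main} for $n=3$, but does not address part~1. The main theorem of Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS} states that weak extremals of $\mathcal C_3$ are extreme rays, which together with \cite{HM} gives part~1. Their argument draws on \cite{Quarez} and on a study of the singularities of extremal ternary sextics.

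The proof below uses none of these results. It needs only linear algebra, unique factorization of polynomials, and the separation of a point from a closed convex cone.

\section{Main Results}

Throughout, $n\ge1$ is arbitrary, and $F$ and $T$ are associated with $f$ as in \eqref{eq:F}. The case $n=3$ of the first statement is the main theorem of \cite{HH} (Theorem~2.1 there).

\begin{theorem}\label{th:main}
Let $f\in\mathcal C_{3,n}$, and suppose that $D(y)=\det T(y)$ is an extremal polynomial.
\begin{itemize}
\item[1.] If $D$ is not a perfect square, then $f$ is an extreme ray of $\mathcal C_{3,n}$.
\item[2.] If $D$ is a perfect square, then $f$ is an extreme ray of $\mathcal C_{3,n}$ or is polyconvex.
\end{itemize}
\end{theorem}

We deduce it from the next statement, which for $n=3$ is \cite[Theorem~2.2]{HH}.

\begin{theorem}\label{th:zero}
Let $f\in\mathcal C_{3,n}$ satisfy $\det T(y)\equiv0$. Then $F$ is a sum of squares of bilinear forms. In particular, $f$ is polyconvex.
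\end{theorem}

\begin{remark}[What is borrowed and what is new]\rm
Two ideas are taken from \cite{HH}. One is to study a pencil of acoustic tensors, whose determinant is forced by extremality to be proportional to $D$. The other is to prove Theorem~\ref{th:zero} by extending a sum of squares from a $2\times2$ block of $T$. The use of the Cauchy--Binet formula for matrix sums of squares is also known; see \cite{Quarez2}.

The simplification comes from two observations. First, the two extreme eigenvalues of the pencil give two singular semidefinite tensors whose sum is a positive multiple of $T$. This replaces the case analysis of \cite[Section~3]{HH} and the appeal to \cite{HM}. Second, one can choose coordinates in which the polynomial to be divided by is constant or changes sign. The semidefinite cases, which take up much of \cite[Section~4]{HH}, then never occur.
\end{remark}

\begin{remark}[Perfect squares]\rm
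As in \cite[Theorem~2.1]{HH}, extremality of $D$ is assumed in both parts of Theorem~\ref{th:main}. It is not automatic for perfect squares, despite a parenthetical comment in \cite[Theorem~1.2]{HH}: for example, $(y_1^2+y_2^2)^2y_3^2\ge y_1^4y_3^2$. For $n=3$, squares that are not extremal are covered by the result of \cite{HA} quoted above.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}

We take Theorem~\ref{th:zero} for granted here and prove it in Section~\ref{sec:zero}. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $f$ is not an extreme ray. We show that $f$ is polyconvex and that $D$ is a perfect square, which proves both parts.

By assumption there is an acoustic tensor $S$, not a constant multiple of $T$, with $0\le S(y)\le T(y)$ for all $y$. For $t\ge0$ we have $0\le S+tT\le(1+t)T$. The determinant is monotone on positive semidefinite matrices, so
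\[
0\le\det\big(S(y)+tT(y)\big)\le(1+t)^3D(y).
\]
Since $D$ is extremal, there is a number $p(t)$, independent of $y$, such that
\begin{equation}\label{eq:pencil}
\det\big(S(y)+tT(y)\big)=p(t)D(y).
\end{equation}
On the dense set $\Omega=\{y: D(y)>0\}$ the matrix $T$ is positive definite, and we can form the symmetric matrix $M=T^{-1/2}ST^{-1/2}$. By \eqref{eq:pencil}, $\det(M(y)+tI)=p(t)$ for all $t\ge0$ and $y\in\Omega$. Hence the characteristic polynomial of $M(y)$, and with it the eigenvalues, do not depend on $y\in\Omega$. Let $\alpha$ be the least eigenvalue and $\beta$ the greatest. The matrices
\[
S-\alpha T=T^{1/2}(M-\alpha I)T^{1/2},\qquad \beta T-S=T^{1/2}(\beta I-M)T^{1/2}
\]
are positive semidefinite and singular on $\Omega$. By continuity, $S-\alpha T$ and $\beta T-S$ have these properties for all $y$. Moreover $\alpha<\beta$, since otherwise $S=\alpha T$. Applying Theorem~\ref{th:zero} to both terms of
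\[
T=\frac{S-\alpha T}{\beta-\alpha}+\frac{\beta T-S}{\beta-\alpha},
\]
we find that $F$ is a sum of squares of bilinear forms. Thus $f$ is polyconvex.

It follows that $T=U^TU$ for an $m\times3$ matrix $U(y)$ of linear forms. By the Cauchy--Binet formula, $D$ is the sum of the squares of the $3\times3$ minors of $U$. As $D\not\equiv0$, one of these minors, say $g$, is nonzero, and $0\le g^2\le D$. By extremality $g^2$ is a positive multiple of $D$, so $D$ is a perfect square.
\end{proof}

\section{Proof of Theorem~\ref{th:zero}}\label{sec:zero}

We need two classical facts, and we prove both so that nothing is left to a reference. The first is Terpstra's theorem \cite{Terpstra}. No novelty is claimed for the duality argument given for it, whose complex counterpart is the separability of $2\times n$ quantum states invariant under partial transposition \cite{KCKL}.

\begin{lemma}[Terpstra]\label{lem:T}
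Every nonnegative biquadratic form $G(x,y)$ on $\R^2\times\R^n$ is a sum of squares of bilinear forms.
\end{lemma}

\begin{proof}
For a biquadratic form $H$ put $\tau(H)=\sum_{i,j}H(e_i,e_j)$. The convex cone $\Sigma$ of sums of squares is closed, because every positive semidefinite Gram matrix of $H\in\Sigma$ has trace $\tau(H)$, so that bounded sequences in $\Sigma$ have bounded Gram matrices. If $G\notin\Sigma$, there is therefore a linear functional $L$ with $L\ge0$ on $\Sigma$ and $L(G)<0$. After adding a small positive multiple of $\tau$ to $L$, we may assume that $L(b^2)>0$ for every nonzero bilinear form $b$.

The matrix $\big(L(x_1^2y_iy_j)\big)$ is then positive definite, and $\big(L(x_1x_2y_iy_j)\big)$ is symmetric. A linear change of $y$ diagonalizes the two simultaneously, so we may assume that
\[
L(x_1^2y_iy_j)=\delta_{ij},\qquad L(x_1x_2y_iy_j)=s_i\delta_{ij}.
\]
Put $b_i=(x_2-s_ix_1)y_i$. The matrix with entries $L(b_ib_j)=L(x_2^2y_iy_j)-s_i^2\delta_{ij}$ is positive semidefinite, so it equals $\sum_kz_kz_k^T$ for some vectors $z_k\in\R^n$. Consequently the identity
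\[
L(H)=\sum_kH\big((1,s_k),e_k\big)+\sum_kH\big((0,1),z_k\big)
\]
holds for the monomials $H=x_1^2y_iy_j$, $x_1x_2y_iy_j$ and $x_2^2y_iy_j$, and hence for every biquadratic form $H$. Taking $H=G$ gives $L(G)\ge0$, a contradiction.
\end{proof}

The second fact is an elementary case of the sign change criterion of real algebra; compare \cite[Lemma~4.3]{HH}.

\begin{lemma}\label{lem:div}
Let $q$ be a linear or quadratic form on $\R^n$ that takes both signs. Then $q$ divides every polynomial that vanishes at all real zeros of $q$.
\end{lemma}

\begin{proof}
Write $y=(y_1,y')$. After a linear change of variables, either $q=y_1$, or $q=y_1^2-r(y')$ with $r$ positive somewhere. In both cases $q$ is monic in $y_1$, and it has $\deg q$ distinct real roots for every $y'$ in a nonempty open set. Divide the given polynomial by $q$ with respect to $y_1$. The remainder vanishes at these roots and has degree less than $\deg q$ in $y_1$. Its coefficients thus vanish on an open set, so it is zero.
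\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
\textbf{Step 1: A kernel vector of degree at most two.}
We claim that $Tc\equiv0$ for a nonzero vector $c(y)=(c_1,c_2,c_3)^T$ whose entries are forms of a common degree $k\le2$ with no common factor.

If $\cof T\not\equiv0$, let $c$ be a nonzero column of $\cof T$ divided by the greatest common divisor of its entries. Over the field $\R(y)$ the kernel of $T$ is spanned by $c$, and it contains every column of the symmetric matrix $\cof T$. Hence $\cof T=h\,cc^T$ for a rational function $h$. The reduced denominator of $h$ divides each $c_i^2$, so $h$ is a polynomial. The entries of $\cof T$ are quartic, and therefore $2k\le4$.

If $\cof T\equiv0$, then $T$ annihilates $(t_{12},-t_{11},0)^T$, and we divide this vector by the greatest common divisor of its entries. Should the vector be zero, then $t_{11}\equiv0$, and $c=e_1$ works because $T\ge0$.

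\medskip
\noindent\textbf{Step 2: Choice of coordinates.}
A linear change of $x$ replaces $T$ by $A^TTA$ and $c$ by $A^{-1}c$, where $A$ is a constant invertible matrix. In this way $c_3$ can be made equal to $a\cdot c$ for any nonzero $a\in\R^3$. If $k=0$, we arrange that $c_3=1$. If $k>0$, the entries of $c$ are not all multiples of a single form, since they have no common factor. So $c$ takes two linearly independent values, and we choose $a$ such that $a\cdot c$ is positive at one and negative at the other. Thus we may assume that \emph{$c_3$ either equals $1$ or takes both signs}.

\medskip
\noindent\textbf{Step 3: Extension from the plane $x_3=0$.}
By Lemma~\ref{lem:T}, there are linear maps $u_1,u_2\colon\R^n\to\R^m$ such that
\begin{equation}\label{eq:plane}
F\big((x_1,x_2,0),y\big)=|x_1u_1(y)+x_2u_2(y)|^2.
\end{equation}
Since $Tc=0$, we also have
\begin{equation}\label{eq:shift}
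F\big(x+s\,c(y),y\big)=F(x,y)\qquad\text{for all }s\in\R.
\end{equation}
These two identities give
\[
|c_1u_1+c_2u_2|^2=F\big((c_1,c_2,0),y\big)=F\big((0,0,-c_3),y\big)=c_3^2\,t_{33}.
\]
Each component of $c_1u_1+c_2u_2$ is thus a form of degree $k+1$ that vanishes at the real zeros of $c_3$. It is divisible by $c_3$, trivially if $c_3=1$ and by Lemma~\ref{lem:div} otherwise. Hence there is a linear map $u_3\colon\R^n\to\R^m$ with
\[
c_1u_1+c_2u_2+c_3u_3=0.
\]
The form $|x_1u_1+x_2u_2+x_3u_3|^2$ therefore has the invariance \eqref{eq:shift}, and by \eqref{eq:plane} it agrees with $F$ on the plane $x_3=0$. Whenever $c_3(y)\ne0$, every $x$ can be moved into that plane by adding a multiple of $c(y)$. So
\[
F(x,y)=|x_1u_1(y)+x_2u_2(y)+x_3u_3(y)|^2
\]
on a dense set, and hence everywhere. This is a sum of squares of bilinear forms.
\end{proof}

\end{document}
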